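\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ga}{\Gamma^1}
\newcommand{\Gb}{\Gamma^2}
\DeclareMathOperator{\re}{Re}

\title{A short proof of local uniqueness at fixed energy in spherically symmetric asymptotically hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we give a short proof of the local inverse scattering theorem of Daud\'e, Gobin and Nicoleau for massless Dirac waves on spherically symmetric manifolds with two asymptotically hyperbolic ends. The theorem says that, at a fixed energy $\lambda\neq0$, the reflection coefficients of two such manifolds differ by $O(e^{-2nB})$ for large angular momenta $n$ exactly when the metrics agree, up to a discrete translation, on a neighbourhood of the end whose size is fixed by $B$. We replace the Bessel asymptotics of the Jost solutions by one upper bound on the transmission coefficient, which follows from the inequality between the arithmetic and geometric means. The metric is then read off from the first Taylor coefficient of a scalar function whose decisive estimate is needed only at the integers. The only result we quote is the Paley--Wiener theorem, and no derivative of the metric is used.
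\end{abstract}

\section{Introduction and statement of the results}

The purpose of this note is to prove by elementary means the \emph{local} uniqueness theorem of Borg--Marchenko type obtained by Daud\'e, Gobin and Nicoleau in \cite{DGN}. It concerns the manifold $\Sigma=\R_x\times\mathbb{S}^2$ with the metric
$$
  \sigma=dx^2+a^{-2}(x)\,d\omega^2,
$$
where $d\omega^2$ is the round metric. We assume that $a$ is continuous and that, for some constants $\kappa_+<0<\kappa_-$ and $0<c_1\le c_2$,
\begin{equation}\label{Hyp}
  c_1\,m(x)\le a(x)\le c_2\,m(x),\qquad\text{where}\quad m(x)=e^{\kappa_\pm x}\ \text{ for }\pm x\ge0 .
\end{equation}
The Spherically Symmetric Asymptotically Hyperbolic Manifolds (SSAHM) of \cite{DGN} are those for which $a$ is positive and $C^2$, and $a(x)=a_\pm e^{\kappa_\pm x}+O(e^{3\kappa_\pm x})$ as $x\to\pm\infty$, with $a_\pm>0$ and a corresponding expansion of $a'$. They all satisfy (\ref{Hyp}), because $a/m$ is then positive and continuous with positive limits at $\pm\infty$.

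After separation of variables, a massless Dirac wave on $(\Sigma,\sigma)$ with energy $\lambda\in\R$ and angular momentum $n\in\N^*=\{1,2,\dots\}$ is a solution of
\begin{equation}\label{Dirac}
  \big[-i\Ga\partial_x-n\,a(x)\Gb\big]\psi=\lambda\psi,\qquad
  \Ga=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad \Gb=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
The scattering data are defined as in \cite{DGN}. The Jost solutions $F_L$ and $F_R$ are the $2\times2$ matrix solutions of (\ref{Dirac}) that equal $e^{i\lambda x\Ga}(I_2+o(1))$ as $x\to+\infty$ and as $x\to-\infty$ respectively. One writes $F_L=F_RA_L$ and sets
\begin{equation}\label{TLR}
  A_L=\begin{pmatrix}a_{L1}&a_{L2}\\a_{L3}&a_{L4}\end{pmatrix},\qquad
  T(\lambda,n)=\frac1{a_{L1}},\quad L(\lambda,n)=\frac{a_{L3}}{a_{L1}},\quad R(\lambda,n)=-\frac{a_{L2}}{a_{L1}} .
\end{equation}
These are the transmission coefficient and the left and right reflection coefficients.

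Daud\'e and Nicoleau \cite{DN1} showed that the exact values of $L(\lambda,n)$, or of $R(\lambda,n)$, at one energy $\lambda\ne0$ determine $a$ up to a discrete set of translations. The theorem of \cite{DGN} localizes this result, on the model of Simon's local Borg--Marchenko theorem for Schr\"odinger operators \cite{Si,GS,Be}. Local theorems for other Dirac systems, in terms of a Weyl function known along a ray, can be found in \cite{BEKT,FKRS}. Local results from discrete data were obtained later for radial potentials in \cite{DN2} and for Steklov spectra of warped products in \cite{DKN,Ge}; see \cite{DEHKN} for a recent application. These works treat different problems, and we know of no proof of the theorem below other than the original one.

To state it, we put
$$
  A=\int_\R a(s)\,ds,\qquad g(x)=\int_{-\infty}^xa(s)\,ds,\qquad h=g^{-1}:(0,A)\longrightarrow\R .
$$
A tilde marks the objects attached to a second function $\tilde a$.

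\begin{theorem}\label{Main}
Let $a$ and $\tilde a$ be continuous functions satisfying (\ref{Hyp}), each with its own constants. Fix a real $\lambda\ne0$ and $0<B<\min(A,\tilde A)$. Then $(i)$ is equivalent to $(ii)$, and $(iii)$ is equivalent to $(iv)$:
\begin{align*}
(i)\quad& L(\lambda,n)=\tilde L(\lambda,n)+O\big(e^{-2nB}\big),\quad n\to+\infty;\\
(ii)\quad& \exists k\in\Z,\quad a(x)=\tilde a\Big(x+\frac{k\pi}{\lambda}\Big)\quad\text{for all }x\le h(B)=\tilde h(B)-\frac{k\pi}{\lambda};\\[2mm]
(iii)\quad& R(\lambda,n)=\tilde R(\lambda,n)+O\big(e^{-2nB}\big),\quad n\to+\infty;\\
(iv)\quad& \exists k\in\Z,\quad a(x)=\tilde a\Big(x+\frac{k\pi}{\lambda}\Big)\quad\text{for all }x\ge h(A-B)=\tilde h(\tilde A-B)-\frac{k\pi}{\lambda}.
\end{align*}
\end{theorem}

For two SSAHM, this is Theorem 1.3 of \cite{DGN}, the main result of that paper. (Its companion theorem on uniqueness from transmission data is not considered here.) As in \cite{DGN}, global uniqueness follows.

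\begin{coro}
If the estimate $(i)$ or $(iii)$ holds with $B=\min(A,\tilde A)$, then $a(x)=\tilde a(x+k\pi/\lambda)$ on $\R$ for some $k\in\Z$.
\end{coro}

\begin{proof}
We may suppose that $A\le\tilde A$. Theorem \ref{Main} applies to every $B<A$. The formula for the endpoint in $(ii)$ or $(iv)$ shows that the integer $k$ depends continuously on $B$, so it is constant. Now let $B\to A$.
\end{proof}

Let us compare the two proofs of Theorem \ref{Main}. The one in \cite{DGN} relies on large angular momentum asymptotics of the Jost solutions and of $A_L$. These are established in \cite{DN1} by passing to singular Sturm--Liouville equations and perturbing modified Bessel functions. The estimate $(i)$ is then extended from the integers to the positive axis by means of the Paley--Wiener theorem for Hardy spaces and a uniqueness theorem for Laplace transforms. Finally, the Phragm\'en--Lindel\"of and Liouville theorems show that two entire functions are constant, and a Wronskian computation identifies the metrics.

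Two observations shorten this route.
\begin{enumerate}
\item All the asymptotics can be replaced, in both implications, by the inequality $|T(\lambda,n)|\le Ce^{-nA}$. This follows from a one-line differential inequality for a real solution (Proposition \ref{PropT}).
\item It is enough to show that the derivative at the origin of one odd entire function vanishes, and this derivative is computed directly from the values at the integers (Lemma \ref{Odd}). So nothing has to be extended to the positive axis, and the Phragm\'en--Lindel\"of step disappears.
\end{enumerate}
No result of \cite{DGN} or \cite{DN1} is used, and neither is any theorem of inverse spectral theory.

Several ideas are borrowed. Complex angular momenta go back to Regge \cite{Re}. The variable $X=g(x)$ is the one used in \cite{DN1}, and the gauge transformation combined with it is standard, see \cite[Section 2]{EKT}. The function (\ref{DefP}) and the identity (\ref{IdP}) are Bennewitz's device \cite{Be}. They appear in \cite{DGN} as well, as does the symmetry $x\mapsto-x$. The series in Lemma \ref{Odd} is Phragm\'en's, known from the proof of the theorem on bounded moments \cite{Mi}. Bounding growth from below through a quadratic form is the invariant cone method for Lyapunov exponents \cite{Wo}. Lower bounds of a similar kind, for hyperbolic developments of paths, occur in \cite{HL,BG}. Our contribution is to see that these tools suffice, and that they give the exact error term $O(e^{-2nB})$.

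In Section \ref{SecModel} we rewrite (\ref{Dirac}) as a system with bounded coefficients on $[0,A]$. Section \ref{SecScat} contains the bound on the transmission coefficient, and Section \ref{SecProof} the proof of Theorem \ref{Main}.

\section{The model}\label{SecModel}

From now on $\lambda\neq0$ is fixed, $\C^2$ carries its Euclidean norm, and $C$ denotes constants independent of $n$. In components, (\ref{Dirac}) reads
\begin{equation}\label{Comp}
  \psi_1'=i\lambda\psi_1+ina\,\psi_2,\qquad \psi_2'=-i\lambda\psi_2-ina\,\psi_1 .
\end{equation}
We substitute $\psi(x)=e^{i\lambda x\Ga}\,y(g(x))$, so that $|\psi(x)|=|y(g(x))|$. Then (\ref{Comp}) becomes the case $z=n$ of
\begin{equation}\label{Sys}
  y'(X)=z\,Q(X)\,y(X),\qquad Q=\begin{pmatrix}0&q\\ \bar q&0\end{pmatrix},\qquad q(X)=i\,e^{-2i\lambda h(X)},\qquad 0<X<A .
\end{equation}
The metric is now encoded in the phase $q$.

\begin{lemma}\label{Phase}
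Assertion $(ii)$ holds if and only if $q=\tilde q$ on $(0,B]$.
\end{lemma}

\begin{proof}
Since $\tilde h-h$ is continuous, $q=\tilde q$ on $(0,B]$ means that $\tilde h=h+k\pi/\lambda$ on $(0,B]$ for some $k\in\Z$. Equivalently, $g(x)=\tilde g(x+k\pi/\lambda)$ for all $x\le h(B)=\tilde h(B)-k\pi/\lambda$. Both functions vanish at $-\infty$, so they are equal on this half-line if and only if their derivatives are, which is $(ii)$.
\end{proof}

The matrix $Q$ is continuous on $(0,A)$, Hermitian, traceless and of norm $1$. For $z\in\C$, the fundamental matrix of (\ref{Sys}) with $U(0,z)=I_2$ is
$$
  U(X,z)=I_2+\sum_{j\ge1}z^j\int_{0<X_1<\dots<X_j<X}Q(X_j)\cdots Q(X_1)\,dX_1\cdots dX_j ,
$$
where the $j$-th term has norm at most $(|z|A)^j/j!$. Thus $U$ is continuous in $X\in[0,A]$ and entire in $z$, and $\det U=1$. We denote its first row by $(\alpha(X,z),\beta(X,z))$. The $j$-th term is diagonal for even $j$ and off-diagonal for odd $j$. Hence $\alpha$ is even in $z$, $\beta$ is odd in $z$, and
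\begin{equation}\label{Taylor}
  \alpha(X,z)=1+O(z^2),\qquad \beta(X,z)=z\int_0^Xq(s)\,ds+O(z^3),\qquad z\to0 .
\end{equation}
Every solution of (\ref{Sys}) satisfies $(|y|^2)'=2\,(\re z)\,\langle Qy,y\rangle$, and therefore
\begin{equation}\label{Growth}
  |y(X_1)|\le e^{|\re z|\,|X_1-X_2|}\,|y(X_2)|,\qquad X_1,X_2\in[0,A].
\end{equation}
For the columns of $U$, this gives
\begin{equation}\label{Entries}
  |\alpha(X,z)|,\ |\beta(X,z)|\le e^{X|\re z|}.
\end{equation}

\section{The stationary scattering}\label{SecScat}

In this section, we express the scattering data through $U$ and estimate the transmitted wave. The Jost solutions are $F_R(x)=e^{i\lambda x\Ga}U(g(x),n)$ and $F_L=F_R\,U(A,n)^{-1}$, so that
\begin{equation}\label{AL}
  A_L=U(A,n)^{-1}.
\end{equation}
For real $z$, the map $(y_1,y_2)\mapsto(\bar y_2,\bar y_1)$ preserves the solutions of (\ref{Sys}). So the second row of $U(A,n)$ is $(\bar\beta,\bar\alpha)$, and $|\alpha|^2-|\beta|^2=1$. In particular $a_{L1}=\overline{\alpha(A,n)}\ne0$, and
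\begin{equation}\label{Norm}
  \|U(A,n)\|\le|\alpha(A,n)|+|\beta(A,n)|\le\frac{2}{|T(\lambda,n)|}.
\end{equation}
To show that $T$ is small, it is therefore enough to find \emph{one} solution that grows quickly.

\begin{prop}\label{PropT}
We have $|T(\lambda,n)|\le Ce^{-nA}$ for all $n\in\N^*$.
\end{prop}

\begin{proof}
We may assume that $n$ is so large that $\delta=|\lambda|/(nc_1)<1$. Then $J=\{m\ge\delta\}$ is a compact interval $[x_-,x_+]$, on which $na\ge|\lambda|$. Let $(u,v)$ be the real solution on $\R$ of
$$
  u'=(na-\lambda)\,v,\qquad v'=(na+\lambda)\,u,\qquad u(x_-)=v(x_-)=1 .
$$
Then $\psi=(u+iv,\,u-iv)$ solves (\ref{Comp}). On $J$, the inequality between the arithmetic and geometric means gives
$$
  (uv)'=(na+\lambda)\,u^2+(na-\lambda)\,v^2\ \ge\ 2\rho\,uv,\qquad \rho=\sqrt{n^2a^2-\lambda^2}.
$$
Hence $(uv)(x_+)\ge\exp(2\int_J\rho)$. Moreover $|\psi|^2=2(u^2+v^2)\ge4uv$, with equality at $x_-$. It follows that
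$$
  |\psi(x_+)|\ge\exp\Big(\int_J\rho\Big)\,|\psi(x_-)| .
$$
Let $y\neq0$ be the solution of (\ref{Sys}) corresponding to $\psi$. Applying (\ref{Growth}) on $[0,g(x_-)]$ and on $[g(x_+),A]$, and using (\ref{Norm}), we obtain
$$
  \frac2{|T(\lambda,n)|}\ \ge\ \frac{|y(A)|}{|y(0)|}\ \ge\ \exp\Big(\int_J\rho-n\int_{\R\setminus J}a\Big).
$$
Since $\sqrt{1-s}\ge1-s$ for $s\in[0,1]$, we have $\rho\ge na-\lambda^2/(na)$ on $J$. Thus
\begin{equation}\label{BoundT}
  e^{nA}\,|T(\lambda,n)|\le2\exp\Big(2n\int_{\R\setminus J}a+\frac{\lambda^2}{n}\int_J\frac1a\Big).
\end{equation}
Put $K=1/\kappa_-+1/|\kappa_+|$. Then $\int_{\R\setminus J}m=K\delta$ and $\int_J1/m\le K/\delta$. By (\ref{Hyp}), the exponent on the right of (\ref{BoundT}) is at most $K|\lambda|\,(2c_2/c_1+1)$, which does not depend on $n$.
\end{proof}

The wave sent in from the left end is the solution
\begin{equation}\label{DefY}
  Y(X,n)=U(X,n)\begin{pmatrix}1\\L(\lambda,n)\end{pmatrix}.
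\end{equation}
By (\ref{TLR}), the vector $(1,L)$ is $T$ times the first column of $A_L$. So (\ref{AL}) gives $Y(A,n)=(T,0)$. From (\ref{Growth}) and Proposition \ref{PropT}, we conclude that
\begin{equation}\label{Decay}
  |Y(X,n)|\le e^{n(A-X)}\,|T(\lambda,n)|\le Ce^{-nX},\qquad X\in[0,A],\ n\in\N^* .
\end{equation}

\section{Proof of the local inverse scattering result}\label{SecProof}

\subsection{Proof of Theorem \ref{Main}, $(i)\Rightarrow(ii)$.}

We use the Paley--Wiener theorem \cite[Theorem 19.3]{Ru}, with the variable rotated by a right angle: \emph{if $b>0$, if $G$ is entire with $G(z)=O(e^{b|z|})$ on $\C$, and if $G$ is square integrable on $i\R$, then there is $f\in L^2(-b,b)$ such that}
\begin{equation}\label{PW}
  G(z)=\int_{-b}^be^{zt}f(t)\,dt,\qquad z\in\C .
\end{equation}

\begin{lemma}\label{Odd}
Let $P$ be an odd entire function with $P(z)=O(e^{b|\re z|})$ on $\C$ for some $b>0$. If the sequence $(P(n))_{n\in\N^*}$ is bounded, then $P'(0)=0$.
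\end{lemma}

\begin{proof}
The function $G(z)=P(z)/z$ is entire, is $O(e^{b|z|})$ on $\C$, and is $O(1/|z|)$ on $i\R$. So it has the form (\ref{PW}). As $G$ is even, we may replace $f$ by its even part. Expanding the outer exponential in a series, which for fixed $n$ converges uniformly on $[-b,b]$, we find
\begin{equation}\label{Series}
  \int_{-b}^b\big(1-\exp(-e^{nt})\big)f(t)\,dt=\sum_{j\ge1}\frac{(-1)^{j-1}}{j!}\,\frac{P(jn)}{jn}=O\Big(\frac1n\Big).
\end{equation}
The factor $1-\exp(-e^{nt})$ lies in $[0,1]$. As $n\to+\infty$, it tends to $1$ for $t>0$ and to $0$ for $t<0$. Dominated convergence gives $\int_0^bf=0$, whence $P'(0)=G(0)=2\int_0^bf=0$.
\end{proof}

Assume now that $(i)$ holds. Fix $X\in(0,B]$ and set
\begin{equation}\label{DefP}
  P(z)=\beta(X,z)\,\tilde\alpha(X,z)-\alpha(X,z)\,\tilde\beta(X,z).
\end{equation}
This function is entire and odd, and $|P(z)|\le2e^{2X|\re z|}$ by (\ref{Entries}). At $z=n$, the first component of (\ref{DefY}) gives $\alpha=Y_1-L\beta$, and likewise $\tilde\alpha=\tilde Y_1-\tilde L\tilde\beta$. Therefore
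\begin{equation}\label{IdP}
  P(n)=\beta\,\tilde Y_1-Y_1\,\tilde\beta+(L-\tilde L)\,\beta\tilde\beta .
\end{equation}
The first two terms are bounded in $n$, by (\ref{Entries}) and (\ref{Decay}). The third is $O(e^{-2n(B-X)})$, by (\ref{Entries}) and $(i)$. So Lemma \ref{Odd} applies, and with (\ref{Taylor}) it yields
$$
  0=P'(0)=\int_0^X\big(q(s)-\tilde q(s)\big)\,ds .
$$
This holds for every $X\in(0,B]$. Hence $q=\tilde q$ on $(0,B]$, which is $(ii)$ by Lemma \ref{Phase}. \hfill$\Box$

\subsection{Proof of Theorem \ref{Main}, $(ii)\Rightarrow(i)$.}

By Lemma \ref{Phase}, we have $q=\tilde q$ on $(0,B]$, so $U(B,n)=\tilde U(B,n)$. This matrix has determinant $1$. Hence (\ref{DefY}) and (\ref{Decay}) give
$$
  |L(\lambda,n)-\tilde L(\lambda,n)|=\big|\det\big(Y(B,n),\tilde Y(B,n)\big)\big|\le|Y(B,n)|\,|\tilde Y(B,n)|\le Ce^{-2nB},
$$
which is $(i)$. \hfill$\Box$

\subsection{Proof of Theorem \ref{Main}, $(iii)\Leftrightarrow(iv)$.}

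The function $a^\star(x)=a(-x)$ satisfies (\ref{Hyp}) with $\kappa_\pm^\star=-\kappa_\mp$. It has $A^\star=A$ and $h^\star(X)=-h(A-X)$. By (\ref{Comp}), if $\psi(x)$ is a solution for $a$, then $\Gb\psi(-x)$ is a solution for $a^\star$, with the same $\lambda$ and $n$. Comparing the behaviour at infinity, we get $F_L^\star(x)=\Gb F_R(-x)\Gb$ and $F_R^\star(x)=\Gb F_L(-x)\Gb$. Since $\det A_L=1$,
$$
  A_L^\star=\Gb A_L^{-1}\Gb=\begin{pmatrix}a_{L1}&-a_{L3}\\-a_{L2}&a_{L4}\end{pmatrix},
  \qquad\text{so that}\qquad L^\star(\lambda,n)=R(\lambda,n).
$$
Thus $(i)$ for the pair $(a^\star,\tilde a^\star)$ is $(iii)$ for the pair $(a,\tilde a)$. After changing $(x,k)$ into $(-x,-k)$, assertion $(ii)$ for $(a^\star,\tilde a^\star)$ is $(iv)$ for $(a,\tilde a)$. This completes the proof of Theorem \ref{Main}. \hfill$\Box$

\begin{remark}
The implications $(i)\Rightarrow(ii)$ and $(iii)\Rightarrow(iv)$ hold for all positive, continuous and integrable $a$ and $\tilde a$, whatever their rate of decay. Indeed, the proof of (\ref{BoundT}) works for any fixed compact interval $J$ once $n$ is large. Taking $J$ large, we get $T(\lambda,n)=O(e^{-n(A-\varepsilon)})$ for every $\varepsilon>0$. Then (\ref{IdP}) gives $P(n)=O(e^{\varepsilon n})$ for every $\varepsilon>0$. Replacing $e^{nt}$ by $e^{n(t-\varepsilon)}$ in (\ref{Series}) multiplies the $j$-th term by $e^{-\varepsilon jn}$, so the sum is again $O(1/n)$. Hence $\int_\varepsilon^bf=0$ for all $\varepsilon\in(0,b)$, and $P'(0)=0$ as before.
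\end{remark}

\end{document}
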